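\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathbb{U}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\m}{\boldsymbol{m}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\GW}{\mathrm{GW}}
\newcommand{\dH}{d_{\mathrm{Haus}}}
\newcommand{\dBL}{d_{\mathrm{BL}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem*{result}{Informal Result}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{\bf A short proof of the invariance principle\\ for self-similar Markov trees}
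\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bertoin, Curien and Riera proved that Galton--Watson trees with integer types converge after rescaling to self-similar Markov trees: without a measure, with a weighted length measure, or with the harmonic measure. We give a short and self-contained proof of all three statements. The discrete trees and their limit are built from the same independent variables in one Banach space, where they converge in probability. The limit inherits its estimates from the discrete trees by Fatou's lemma, and the main discrete estimate, on the height, is an induction of a few lines.
\end{abstract}

\section*{Introduction}

Aldous' theorem \cite{Ald93} on large critical Galton--Watson trees is the model for most scaling limits of random trees. Haas and Miermont \cite{HM12} extended it to Markov branching trees, in which each particle shares its size among its children. Sizes can also increase in many examples, notably in explorations of random planar maps. The monograph of Bertoin, Curien and Riera \cite{BCR} covers this situation by introducing \textbf{self-similar Markov trees}. Its central result is an invariance principle in three versions \cite[Theorems 6.5, 6.7 and 6.9]{BCR}.

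\begin{result}[Invariance principle]
Start a Galton--Watson process with integer types from one particle of type $n\to\infty$. Suppose that one line of descent has a scaling limit, and that there are two superharmonic functions with different polynomial growths. Then the genealogical tree, decorated by the types, has a scaling limit. Suitably weighted counting measures converge along with it.
\end{result}

We reprove the three versions at full strength, using no result of \cite{BCR}. The proof rests on three observations.
\begin{itemize}
\item \textbf{The height bound is an induction.} The probability of surviving for $k$ generations is at most a constant times $k^{-\gamma_0/\alpha}\phi_0$, where $\phi_0$ is one of the superharmonic functions. Wherever this bound is below $1$, superharmonicity gives exactly the factor needed to pass from $k-1$ to $k$.
\item \textbf{One coupling serves for all the trees.} We attach to each vertex of the Ulam tree a whole convergent sequence of lines of descent, and draw the resulting trees in $\ell^1$. Gluing is then a union of sets and a sum of measures. A single finite set of labels, read from the limit, captures most of every discrete tree.
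\item \textbf{The limit needs no estimates of its own.} Its compactness, the finiteness of its length measures and the uniform integrability of its additive martingale all follow from the discrete bounds by Fatou's lemma.
\end{itemize}

\subsection*{Relation to previous works}

The only proof that we know in this generality is that of \cite{BCR}. It prunes each tree along an optional line in the sense of Jagers \cite{Jag89} and establishes three limit theorems for the pruned trees, through continuity properties of the gluing of measured and marked trees. The pruning is then removed separately on the two sides. The discrete side uses passage times of supermartingales \cite{AI98} and a comparison principle. The continuous side uses local decompositions, moments of exponential functionals of L\'evy processes and an $L^p$ bound for the additive martingale. None of these tools is needed below.

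We keep from \cite{BCR} the grouping of particles into individuals, the use of the second superharmonic function to discard small subtrees, and the truncation argument for the total mass (Lemma 9.2 there). Approximation by finite subtrees of the Ulam tree appears in \cite{BCK18} and in Dadoun's theorem for binary trees \cite{Dad}, and S\'enizergues \cite{Sen} gives a general criterion of this kind for glued spaces. The embedding in $\ell^1$ is due to Aldous \cite{Ald91,Ald93}. Coupling vertex by vertex is familiar for weighted branching processes; see \cite{CO}. Our height bound adapts an idea of Haas and Miermont \cite{HM12}, who also prove a polynomial tail bound by an induction in which the claim is trivial on part of the range.

\section{Galton--Watson processes with integer types and their scaling limits}

This section describes the discrete and continuous trees and states the three theorems. An exponent $\alpha>0$ is fixed throughout, and $\N=\{1,2,\dots\}$.

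\subsection{Particles and individuals}

We consider \textbf{particles} with types in $\N$. Each of them independently begets a finite family of children, whose law depends only on its type. We write $\P_j$ for the law of the process started from one particle of type $j$, and $\m\phi(j)$ for the expected sum of $\phi$ over the types of its children.

The tree $T_\GW$ has one unit segment for each particle, attached to the far end of the segment of its parent. Its decoration $g_\GW$ is the type of the particle on each segment, and the largest adjacent type at a junction. Given a weight $\varpi:\N\to\R_+$, the measure $\lambda^\varpi_\GW$ has density $\varpi(g_\GW)$ with respect to length.

A \textbf{selection rule} marks at most one child of each particle. The choice may depend on the types of the particle and of its children, and on independent randomness. An \textbf{individual} is a maximal chain of particles, each being the marked child of the previous one. Its type is that of its first particle, and its children are the individuals started by the unmarked children of its particles.

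Individuals are described by \textbf{pairs} $(f,\eta)$. Here $f:[0,z]\to\R_+$ is right-continuous with left limits, $0<z<\infty$, $f>0$ on $[0,z)$ and $f(z)=0$. The point measure $\eta$ lives on $(0,z]\times(0,\infty)$, and for each $\delta>0$ it has finitely many atoms $(t,y)$ with $y>\delta$. For an individual made of $z$ particles, $f$ equals the type of the $k$-th particle on $[k-1,k)$, and $\eta$ has an atom $(k,y)$ for each unmarked child of type $y$ of that particle.

To \textbf{dilate} a pair by $x>0$ is to apply $(t,y)\mapsto(x^\alpha t,xy)$ to the graph of $f$ and to the atoms of $\eta$. Let $P^{(n)}$ be the law under $\P_n$ of the pair of the ancestor, dilated by $1/n$. We use the vague topology on $\R_+\times(0,\infty)$ for $\eta$ and the Skorokhod topology for $f$. Thus $f_n\to f$ if there are increasing bijections $\beta_n:[0,z]\to[0,z_n]$ such that $\beta_n\to\mathrm{id}$ and $f_n\circ\beta_n\to f$ uniformly. These topologies are separable and metrizable.

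\subsection{Decorated trees in $\ell^1$}\label{S:trees}

Let $P$ be a law on pairs with $f(0)=1$. It generates a population indexed by the Ulam tree $\U=\bigcup_{k\geq0}\N^k$, in which $|u|$ denotes the generation of $u$ and $u\preceq v$ means that $u$ is a prefix of $v$. The ancestor has type $\chi_\varnothing=1$. An individual $u$ of type $\chi_u>0$ receives an independent pair of law $P$ dilated by $\chi_u$, denoted by $(f_u,\eta_u)$, with lifetime $z_u$. The atoms of $\eta_u$, listed by non-increasing type, are the birth ages and types $(t_{ui},\chi_{ui})_{i\geq1}$ of its children. Finite lists are completed with $(0,0)$. An individual of type $0$ is \textbf{fictitious}: it has $z_u=0$, $f_u=0$ and only fictitious children.

Let $(e_u)$ be the canonical basis of $\ell^1(\U)$. Set $\rho_\varnothing=0$ and $\rho_{ui}=\rho_u+t_{ui}e_u$, and define the \textbf{blocks}
\[
B_u=\big\{(\rho_u+te_u,\,y):\ 0\leq t\leq z_u,\ 0\leq y\leq f_u(t)\big\}\subset\ell^1(\U)\times\R_+ .
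\]
Let $T$ be the closure of the union of the segments $\rho_u+[0,z_u]e_u$, rooted at $0$. Distinct segments use distinct coordinates, so the $\ell^1$ distance is the tree distance, and $T$ is the completion of the tree obtained by gluing the segments. The decoration $g(p)$ is the supremum of $f_u(t)\vee f_u(t-)$ over all $(u,t)$ with $\rho_u+te_u=p$, and is $0$ if there is no such $(u,t)$. This is the decorated tree $\mathtt T=(T,g)$ of \cite[Section 1.2]{BCR}.

Write $H$ for the closure of $\bigcup_uB_u$. Suppose that $(\sup f_u)_u$ is a \textbf{null family}, meaning that only finitely many terms exceed any given $\delta>0$. Then each point $(p,y)\in H$ with $y>0$ lies in the closure of a single block. Hence $H$ is the hypograph $\{(p,y):p\in T,\ 0\leq y\leq g(p)\}$, and $g$ is upper semi-continuous.

For $w:(0,\infty)\to\R_+$, let $\lambda[w]$ be the measure with density $w(g)$ with respect to length, that is,
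\[
\int F\,\dd\lambda[w]=\sum_u\int_0^{z_u}F(\rho_u+te_u)\,w(f_u(t))\,\dd t .
\]
The \textbf{weighted length measure} $\lambda^\gamma$ corresponds to $w(x)=x^{\gamma-\alpha}$. The \textbf{harmonic measure} $\mu$ with exponent $\omega$ is defined, when the limits exist, by
\begin{equation}\label{E:mu}
m_u=\lim_{k\to\infty}\sum_{|v|=k}\chi_{uv}^{\omega},\qquad \mu=\lim_{k\to\infty}\mu_k,\quad\text{where }\ \mu_k=\sum_{|u|=k}m_u\delta_{\rho_u}.
\end{equation}

Compact measured decorated trees are compared as in \cite[Section 1.4]{BCR}. One embeds two of them isometrically in a Polish space and takes the largest of three quantities: the distance between the roots, the Hausdorff distance $\dH$ between the hypographs, and the Prokhorov distance between the measures. One then takes the infimum over the embeddings. An unmeasured tree carries the zero measure.

\subsection{The invariance principle}

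\begin{assumption}[Scaling limit of one individual]\label{A:1}
The laws $P^{(n)}$ converge weakly to $P$.
\end{assumption}

\begin{assumption}[Superharmonic functions]\label{A:2}
There are $0<\gamma_1<\gamma_0$, $c\in(0,1]$ and functions $\phi_0,\phi_1$ on $\N$, with $\phi_i(j)/j^{\gamma_i}$ bounded away from $0$ and $\infty$, such that
\[
\m\phi_0(j)\leq(1-cj^{-\alpha})\,\phi_0(j)\quad\text{and}\quad\m\phi_1(j)\leq\phi_1(j)\qquad\text{for all }j\geq1 .
\]
\end{assumption}

Let $\mathtt T^{(n)}_\GW$ denote the decorated tree $(T_\GW,g_\GW)$ under $\P_n$, with distances divided by $n^\alpha$ and decoration divided by $n$.

\begin{theorem}[Without measures]\label{T:1}
Under Assumptions \ref{A:1} and \ref{A:2}, almost surely $T$ is compact and $g$ is upper semi-continuous, and $\mathtt T^{(n)}_\GW$ converges in distribution to $\mathtt T$.
\end{theorem}

A sequence $a$ is regularly varying with exponent $\theta$ if $a(\lfloor nx\rfloor)/a(n)\to x^\theta$ for every $x>0$. By the uniform convergence theorem \cite[Theorems 1.5.2 and 1.9.5]{BGT}, this convergence is uniform on compact subsets of $(0,\infty)$. If $\theta>0$ and we put $a(0)=0$, it is uniform on every interval $(0,A]$.

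\begin{theorem}[With a weighted length measure]\label{T:2}
Let Assumptions \ref{A:1} and \ref{A:2} hold, and let $\varpi$ be regularly varying with exponent $\gamma-\alpha$, where $\gamma>\gamma_0$. Then $\lambda^\gamma$ is almost surely finite, and
\[
\big(\mathtt T^{(n)}_\GW,\ n^{-\alpha}\varpi(n)^{-1}\lambda^\varpi_\GW\big)\longrightarrow(\mathtt T,\lambda^\gamma)\qquad\text{in distribution.}
\]
\end{theorem}

For the last version, set $l(n)=\E_n\big(\lambda^\varpi_\GW(T_\GW)\big)$.

\begin{assumption}[Cram\'er conditions]\label{A:3}
For some $\omega>0$:
\begin{itemize}
\item[(i)] $\int y^\omega\,\eta(\dd t,\dd y)$ has mean $1$ under $P$;
\item[(ii)] $l$ is regularly varying with exponent $\omega$;
\item[(iii)] the variables $\lambda^\varpi_\GW(T_\GW)/l(n)$ under $\P_n$ are uniformly integrable.
\end{itemize}
\end{assumption}

\begin{theorem}[With the harmonic measure]\label{T:3}
Under Assumptions \ref{A:1}, \ref{A:2} and \ref{A:3}, the limits \eqref{E:mu} exist almost surely, and
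\[
\big(\mathtt T^{(n)}_\GW,\ l(n)^{-1}\lambda^\varpi_\GW\big)\longrightarrow(\mathtt T,\mu)\qquad\text{in distribution.}
\]
\end{theorem}

\begin{remark}[Self-similar Markov trees]
These statements contain Theorems 6.5, 6.7 and 6.9 of \cite{BCR}. There, $P$ is the law attached to a characteristic quadruplet $(\sigma^2,\mathrm a,\boldsymbol\Lambda;\alpha)$, and $\mathtt T$ is by definition the corresponding self-similar Markov tree. Assumptions \ref{A:1} and \ref{A:3}(ii)--(iii) are their Assumptions 6.3 and 6.8. Their Assumption 6.4 asks that $j^{\alpha-\gamma_0}(\m\phi_0-\phi_0)(j)$ be negative with a negative upper limit, which is our condition on $\phi_0$.

It remains to check Assumption \ref{A:3}(i). In their setting, $f$ is a time change of $\mathrm e^{\xi}$, where $\xi$ is a possibly killed L\'evy process with Laplace exponent $\psi$. The children have types $\mathrm e^{\xi(s-)+y_i}$, where $(s,\mathbf y)$ runs over a Poisson measure of intensity $\dd s\,\boldsymbol\Lambda(\dd\mathbf y)$. The cumulant is $\kappa(q)=\psi(q)+\int\sum_{i\geq1}\mathrm e^{qy_i}\,\dd\boldsymbol\Lambda$, and their Cram\'er condition includes $\kappa(\omega)=0>\kappa(p\omega)$ for some $p>1$. Since $\psi$ is convex, $\psi(0)\leq0$ and $\psi\leq\kappa$, we have $\psi(\omega)<0$. By the compensation formula, the mean in (i) is
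$(\kappa(\omega)-\psi(\omega))\int_0^\infty\mathrm e^{s\psi(\omega)}\dd s=1$.
\end{remark}

\section{Uniform controls}

We need three bounds on the discrete process. From now on Assumptions \ref{A:1} and \ref{A:2} are in force, $\phi_1(0)=0$, and $C$ denotes finite constants depending only on the data of Assumption \ref{A:2}.

\begin{proposition}\label{P:controls}
For all $j\geq1$ and $x>0$,
\begin{align}
\P_j\big(\mathrm{Height}(T_\GW)>x^\alpha\ \text{ or }\ \max g_\GW>x\big)&\leq C(j/x)^{\gamma_0},\label{E:tail}\\
\E_j\Big(\sum_{\text{particles}}(\text{type})^{\gamma_0-\alpha}\Big)&\leq Cj^{\gamma_0},\label{E:green}\\
\E_j\Big(\int\phi_1(y)\,\eta(\dd t,\dd y)\Big)&\leq\phi_1(j),\label{E:children}
\end{align}
where $(f,\eta)$ is the pair of the ancestor. In particular $T_\GW$ is almost surely finite.
\end{proposition}

\begin{proof}
Let $q_k(j)$ be the $\P_j$-probability that generation $k$ of the particle system is not empty. The union bound gives $q_k\leq\m q_{k-1}$. Set $\beta=\gamma_0/\alpha$ and $b=(1\vee\beta)/c\geq1$, and multiply $\phi_0$ by a constant so that $\phi_0(j)\geq(bj^\alpha)^\beta$. We show by induction on $k\geq1$ that
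\[
q_k(j)\leq k^{-\beta}\phi_0(j)\qquad\text{for all }j .
\]
If $k\leq bj^\alpha$, which includes the case $k=1$, the right-hand side is at least $1$. Otherwise Bernoulli's inequality gives $1-cj^{-\alpha}\leq1-(1\vee\beta)/k\leq(1-1/k)^\beta$, so that
\[
q_k(j)\leq(k-1)^{-\beta}\,\m\phi_0(j)\leq(k-1)^{-\beta}(1-1/k)^\beta\phi_0(j)=k^{-\beta}\phi_0(j).
\]
Taking $k=\lfloor x^\alpha\rfloor$ bounds the height in \eqref{E:tail}; the case $x<1$ is trivial. The sum of $\phi_0$ over generation $k$ is a nonnegative supermartingale, and its maximal inequality bounds $\max g_\GW$.

For \eqref{E:green}, apply $\m^k$ to the inequality $cj^{-\alpha}\phi_0\leq\phi_0-\m\phi_0$ and sum over $k\geq0$. For \eqref{E:children}, note that $\phi_1(f(k\wedge z))+\int_{t\leq k}\phi_1(y)\,\eta(\dd t,\dd y)$ is a nonnegative supermartingale, because each step replaces one particle by its children.
\end{proof}

\section{A coupling of all the trees}

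We first couple single individuals, then whole populations, and finally show that finitely many individuals account for most of each tree.

\subsection{One individual}

Two children in the limit may have the same type and different birth ages. For this reason we label the discrete children by proximity to those of the limit, and not by size.

\begin{lemma}\label{L:one}
On some probability space there are pairs $(f^n,\eta^n)$ of law $P^{(n)}$, a pair $(f^\infty,\eta^\infty)$ of law $P$, and lists $(s^n_i,y^n_i)_{i\geq1}$ of their atoms, completed with $(0,0)$, such that almost surely
\[
f^n\to f^\infty,\qquad\sup_i|y_i^n-y_i^\infty|\to0,\qquad s^n_i\to s^\infty_i\ \text{ whenever }y^\infty_i>0 .
\]
\end{lemma}

\begin{proof}
By \eqref{E:children}, the $P^{(n)}$-probability that some child has type larger than $A$ is at most $CA^{-\gamma_1}$. Under $P$ this probability also vanishes as $A\to\infty$. Multiply $\eta$ by a continuous function of the type which equals $1$ on $(0,A]$ and $0$ on $[2A,\infty)$. This changes the pair with uniformly small probability, and is a continuous map into the Radon measures on $\R_+\times(0,\infty]$. By the usual approximation theorem \cite[Theorem 3.2]{Bil}, Assumption \ref{A:1} therefore holds for the vague topology of this larger space too. Skorokhod's representation theorem gives versions that converge almost surely.

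List the atoms of $\eta^\infty$ by non-increasing type. For finite $n$ and $i=1,2,\dots$, let $(s_i^n,y_i^n)$ be the unlisted atom of $\eta^n$ nearest to $(s_i^\infty,y_i^\infty)$, with ties broken lexicographically. Since $\eta^n$ is finite, all its atoms get listed.

Take $\delta>0$ different from all the $y_i^\infty$, and let $k$ be the number of $y_i^\infty>\delta$. The lifetimes are bounded. So for large $n$, vague convergence shows that $\eta^n$ has exactly $k$ atoms of type at least $\delta$, which in some order converge to the first $k$ atoms of $\eta^\infty$. Our rule then lists these $k$ atoms first, each close to its target, and all later terms of both lists have type less than $\delta$. Let $\delta\to0$.
\end{proof}

\subsection{The whole population}

Let $\Xi$ be the entire sequence, indexed by $n\in\N\cup\{\infty\}$, of pairs and lists given by Lemma \ref{L:one}. Take independent copies $(\Xi_u)_{u\in\U}$ of $\Xi$. For each $n\in\N\cup\{\infty\}$, define a population with $\chi^n_\varnothing=1$ by the following rule:
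\begin{center}
\emph{if $\chi_u^n=x>0$, then $u$ receives the term of index $nx$ of $\Xi_u$, dilated by $x$.}
\end{center}
For finite $n$, the index $nx$ is an integer by induction. The construction of Section \ref{S:trees} now yields objects $f^n_u$, $\rho^n_u$, $B^n_u$, $T^n$, $g^n$, $H^n$ and $\lambda^n[w]$. We omit the superscript when $n=\infty$.

The list of the children of $u$ is independent of the variables used by their descendants, so its order does not affect the law of the tree. Hence $(T,g)$ has the law of $\mathtt T$ and, by the branching property, $(T^n,g^n)$ has the law of $\mathtt T^{(n)}_\GW$.

The sigma-field $\F_k=\sigma(\Xi_v:|v|<k)$ determines the types of generation $k$ in all the populations. For $|u|=k$, the descent of $u$ in population $n$ is the population of index $n\chi^n_u$ built from $(\Xi_{uv})_v$, dilated by $\chi^n_u$. These families of variables are independent of each other and of $\F_k$.

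If $\chi^n_u\to\chi_u>0$, then $n\chi_u^n\to\infty$ and Lemma \ref{L:one} applies to $\Xi_u$. By induction on $|u|$, almost surely, for every $u$ with $\chi_u>0$,
\begin{equation}\label{E:conv}
\chi_u^n\to\chi_u,\qquad\rho_u^n\to\rho_u,\qquad f_u^n\to f_u,\qquad\sup_i|\chi^n_{ui}-\chi_{ui}|\to0 .
\end{equation}
For such $u$, it follows that $\dH(B_u^n,B_u)\to0$. Also $f^n_u(t)\to f_u(t)$ for almost every $t\geq0$, when these functions are extended by $0$.

Let $L^n$ be the total mass of $\lambda^n[x^{\gamma_0-\alpha}]$. By \eqref{E:green}, and by Fatou's lemma for $n=\infty$,
\begin{equation}\label{E:L}
\E(L^n)\leq C\qquad\text{for all }n\in\N\cup\{\infty\}.
\end{equation}
By scaling, $\E(L)$ is the product of $\E\big(\sum_u\chi_u^{\gamma_0}\big)$ and of the mean of $\int_0^zf(t)^{\gamma_0-\alpha}\dd t$ under $P$. The second factor is positive, so the first is finite. In particular,
\begin{equation}\label{E:null}
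(\chi_u)_{u\in\U}\ \text{ is almost surely a null family.}
\end{equation}

\subsection{Finitely many individuals suffice}

For $K\geq1$, introduce the finite subtree
\[
V_K=\big\{u\in\U:\ |u|\leq K,\ \text{all letters of $u$ are at most }K,\ \chi_u>0\big\},
\]
and let $\partial V_K$ be the set of $u\notin V_K$ whose parent is in $V_K$. These sets do not depend on $n$, and membership of $u$ in either is $\F_{|u|}$-measurable. Put
\[
h_u^n=\sup\big\{\|p-\rho_u^n\|\vee y:\ (p,y)\in B^n_v,\ v\succeq u\big\},\qquad R_K^n=\sup_{u\notin V_K}h^n_u=\sup_{u\in\partial V_K}h_u^n .
\]
Thus $h^n_u$ is the larger of the height and the maximal decoration of the subtree generated by $u$. It can only decrease along a line of descent, which explains the last equality.

\begin{proposition}\label{P:rest}
For every $\eps>0$,
\[
\lim_{K\to\infty}\limsup_{n\to\infty}\P(R_K^n>\eps)=0 .
\]
Moreover $R_K\to0$ almost surely.
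\end{proposition}

\begin{proof}
Write $\Phi_u=\phi_1(n\chi^n_u)$. In the identity
\[
\sum_{u\in\partial V_K}\Phi_u=\phi_1(n)+\sum_{v\in V_K}\Big(\sum_{i\geq1}\Phi_{vi}-\Phi_v\Big),
\]
the term indexed by $v$ is integrable and has nonpositive mean given $\F_{|v|}$, by \eqref{E:children}. Since $V_K$ lies in a deterministic finite set, we get $\E\big(\sum_{u\in\partial V_K}(\chi_u^n)^{\gamma_1}\big)\leq C$.

By \eqref{E:tail}, $\P(h^n_u>\eps\mid\F_{|u|})\leq C_\eps(\chi^n_u)^{\gamma_0}$ for some constant $C_\eps$. When $\chi^n_u\leq r$, this is at most $C_\eps r^{\gamma_0-\gamma_1}(\chi^n_u)^{\gamma_1}$. The union bound gives
\[
\P(R^n_K>\eps)\leq\P\Big(\sup_{u\in\partial V_K}\chi^n_u>r\Big)+CC_\eps\,r^{\gamma_0-\gamma_1}\qquad\text{for every }r>0 .
\]
By \eqref{E:conv}, the supremum converges almost surely to $\sup_{u\in\partial V_K}\chi_u$ as $n\to\infty$. By \eqref{E:null}, this limit tends to $0$ as $K\to\infty$. Letting $n\to\infty$, $K\to\infty$ and $r\to0$ in turn proves the first claim.

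The convergence of the blocks gives $R_K\leq\liminf_nR^n_K$. So $R_K\to0$ in probability by Fatou's lemma, and almost surely because $R_K$ is non-increasing.
\end{proof}

\section{Invariance principles via the coupling}

All our trees lie in $\ell^1(\U)$ and have the same root. It therefore suffices to show that the hypographs converge for $\dH$ and that the measures converge weakly, in probability. We metrize weak convergence by the distance $\dBL(\nu,\nu')$, the supremum of $|\int F\,\dd\nu-\int F\,\dd\nu'|$ over $1$-Lipschitz functions $F$ with $|F|\leq1$.

\subsection{Proof of Theorem \ref{T:1}}

Let $H^n_K=\bigcup_{u\in V_K}B^n_u$, for $n\in\N\cup\{\infty\}$. An individual $v\notin V_K$ descends from some $u\in\partial V_K$. The point $(\rho^n_u,0)$ belongs to $H^n_K$, and every point of $B^n_v$ is within $h^n_u$ of it. Hence $\dH(H^n,H^n_K)\leq R^n_K$.

For $n=\infty$, since $R_K\to0$, this shows that $H$ is totally bounded, hence compact. The family $(\sup f_u)_u$ is null for the same reason, so $H$ is the hypograph of $g$. Finally,
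\[
\dH(H^n,H)\leq R^n_K+\max_{u\in V_K}\dH(B_u^n,B_u)+R_K .
\]
The middle term tends to $0$ almost surely for fixed $K$, and Proposition \ref{P:rest} controls the other two. Thus $\dH(H^n,H)\to0$ in probability.\qed

\subsection{Proof of Theorem \ref{T:2}}

Set $\theta=\gamma-\gamma_0>0$. The measure $\lambda^\gamma$ is finite, since its mass is at most $(\max g)^\theta L$. The sequence $a(j)=j^{\alpha-\gamma_0}\varpi(j)$ is regularly varying with exponent $\theta$, and the rescaled discrete measure is
\[
\nu^n=\lambda^n\big[x^{\gamma_0-\alpha}r_n(x)\big],\qquad\text{where }\ r_n(x)=a(\lfloor nx\rfloor)/a(n).
\]
The variables $\max g^n$ are tight by \eqref{E:tail}. So by the uniform convergence theorem,
\[
\Delta_n=\sup_{0<x\leq\max g^n}|r_n(x)-x^\theta|\longrightarrow0\qquad\text{in probability.}
\]
For $\delta>0$, let $w_\delta(x)=x^{\gamma_0-\alpha}(x^\theta-\delta)_+$, which is continuous on $\R_+$ and vanishes on $[0,\delta^{1/\theta}]$. Comparing densities gives
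\[
\dBL(\nu^n,\lambda^\gamma)\leq(\Delta_n+\delta)L^n+\dBL\big(\lambda^n[w_\delta],\lambda[w_\delta]\big)+\delta L .
\]
In view of \eqref{E:L}, it suffices to show that the middle term tends to $0$ in probability for each $\delta$. On the event $R^n_K\vee R_K\leq\delta^{1/\theta}$, only the individuals of $V_K$ contribute to $\lambda^n[w_\delta]$ and $\lambda[w_\delta]$. By Proposition \ref{P:rest}, this event has probability close to $1$ for large $K$ and then large $n$. For each $u\in V_K$, \eqref{E:conv} and bounded convergence give, almost surely,
\[
\int_0^\infty F(\rho^n_u+te_u)\,w_\delta(f^n_u(t))\,\dd t\longrightarrow\int_0^\infty F(\rho_u+te_u)\,w_\delta(f_u(t))\,\dd t
\]
for all bounded continuous $F$. As $V_K$ is finite, this concludes the proof.\qed

\subsection{Proof of Theorem \ref{T:3}}

Let $\nu^n$ now be the measure $\lambda^\varpi_\GW/l(n)$ on $T^n$, and let $W^n$ be its total mass.\footnote{Regular variation gives $0<l(n)<\infty$ for large $n$. For the other indices $j$, put $W^j=1$ and $l(0)=0$. Formula \eqref{E:W} remains true, since a type $j$ with $l(j)=\infty$ almost surely does not appear when $l(n)<\infty$.} Then $\E(W^n)=1$, and by Assumption \ref{A:3}(iii),
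\[
\delta(A)=\sup_n\E\big((W^n-A)_+\big)\longrightarrow0\qquad\text{as }A\to\infty .
\]
The mass carried by $u$ and its descendants is
\begin{equation}\label{E:W}
W^n_u=a^n_u\,\widetilde W_u^{\,n\chi^n_u},\qquad a^n_u=l(n\chi^n_u)/l(n),
\end{equation}
where $(\widetilde W^j_u)_j$ is the copy of $(W^j)_j$ built from $(\Xi_{uv})_v$. By \eqref{E:conv} and Assumption \ref{A:3}(ii), $a^n_u\to\chi_u^\omega$ almost surely on $\{\chi_u>0\}$.

\medskip\noindent\textbf{Step 1: the limiting masses.}
By Assumption \ref{A:3}(i), $M_k=\sum_{|u|=k}\chi_u^\omega$ is a nonnegative $(\F_k)$-martingale with mean $1$. So $m=m_\varnothing$ exists almost surely, and likewise every $m_u$. Since $\E(W^n\mid\F_k)\geq\sum_{|u|=k}a^n_u$, we have $M_k\leq\liminf_n\E(W^n\mid\F_k)$. Fatou's lemma and Jensen's inequality give
\[
\E\big((M_k-A)_+\big)\leq\delta(A)\qquad\text{for all }k\text{ and }A.
\]
Hence $(M_k)$ is uniformly integrable, $M_k\to m$ in $L^1$, and $\E(m)=1$. By scaling, $\E(m_u\mid\F_{|u|})=\chi_u^\omega$. Fatou's lemma also gives $m_u\geq\sum_im_{ui}$. The two sides have the same finite mean, so $m_u=\sum_im_{ui}$ almost surely.

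It follows that $\mu_k$ has mass $m$, and that for $k'\geq k\geq2$ the measure $\mu_{k'}$ is obtained from $\mu_k$ by moving mass over distances at most $R_{k-1}$. So $(\mu_k)$ is a Cauchy sequence of measures on the compact set $T$. Its limit $\mu$ satisfies $\dBL(\mu_k,\mu)\leq mR_{k-1}$.

\medskip\noindent\textbf{Step 2: $W^n\to m$ in $L^1$.}
Both variables have mean $1$, so it suffices to show that $\E((m-W^n)_+)\to0$. For $K\geq k$, let $U=\{u\in V_K:|u|=k\}$ and
\[
S=\sum_{u\in U}a^n_u\,\big(\widetilde W_u^{\,n\chi^n_u}\wedge A\big)\leq W^n .
\]
Given $\F_k$, the terms of $S$ are independent. The conditional mean of $S$ is at least $(1-\delta(A))\sum_Ua^n_u$, and its conditional variance is at most $A\sum_U(a^n_u)^2$. Therefore
\[
\E\big((M_k-W^n)_+\mid\F_k\big)\leq\Big(M_k-(1-\delta(A))\sum_{u\in U}a^n_u\Big)_++\Big(A\sum_{u\in U}(a^n_u)^2\Big)^{1/2}.
\]
Let $n\to\infty$ and then $K\to\infty$. The upper limit of the left-hand side is at most $\delta(A)M_k+(AM_kM_k^*)^{1/2}$, where $M_k^*=\max_{|u|=k}\chi_u^\omega$. The left-hand side is also dominated by $M_k$, so the reverse Fatou lemma and the Cauchy--Schwarz inequality yield
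\[
\limsup_{n\to\infty}\E\big((m-W^n)_+\big)\leq\E|m-M_k|+\delta(A)+\big(A\,\E(M_k^*)\big)^{1/2}.
\]
By \eqref{E:null}, $M^*_k\to0$ almost surely. As $M_k^*\leq M_k$ is uniformly integrable, $\E(M_k^*)\to0$. Let $k\to\infty$ and then $A\to\infty$.

\medskip\noindent\textbf{Step 3: the measures.}
Apply Step 2 to the sequence $(\widetilde W^j_u)_j$, which is independent of the indices $n\chi^n_u$. By \eqref{E:W}, $W^n_u\to m_u$ in probability on $\{\chi_u>0\}$. With $U$ as above, we deduce that
\[
\sigma^n=\sum_{u\in U}W^n_u\,\delta_{\rho^n_u}\ \longrightarrow\ \sigma=\sum_{u\in U}m_u\,\delta_{\rho_u}\qquad\text{in probability.}
\]
To pass from $\nu^n$ to $\sigma^n$, move the mass of each subtree indexed by $U$ to its root and delete the remaining mass. Together with Step 1, this gives
\[
\dBL(\nu^n,\mu)\leq W^nR^n_{k-1}+mR_{k-1}+\Big[\Big(W^n-\sum_{u\in U}W^n_u\Big)+\dBL(\sigma^n,\sigma)+\Big(m-\sum_{u\in U}m_u\Big)\Big].
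\]
By Proposition \ref{P:rest}, the first two terms are small in probability for large $k$ and then large $n$. For fixed $k$, the bracket converges in probability to $2(m-\sum_Um_u)$ as $n\to\infty$, and this limit tends to $0$ as $K\to\infty$. Hence $\dBL(\nu^n,\mu)\to0$ in probability.\qed

\section*{Comments and bibliographical notes}

The proofs use no Markov property of $P$, and Theorem \ref{T:3} does not need the $p$-th moment condition on $\boldsymbol\Lambda$ in \cite[Assumption 2.13]{BCR}. The three convergences hold in probability on one space, hence jointly.

Theorem \ref{T:2} extends to every $\gamma>\gamma_1$. Indeed, by H\"older's inequality, Assumption \ref{A:2} remains true with $\phi_0^q\phi_1^{1-q}$ in place of $\phi_0$ and $qc$ in place of $c$, for any $q\in(0,1]$. This interpolation is borrowed from \cite[Proposition 6.11]{BCR}.

We did not assume that the limit is subcritical, but this is forced, since $\sum_u\chi_u^{\gamma_0}$ has finite mean. The critical trees constructed by Curien, Hu and Qian \cite{CHQ} are thus outside the scope of these theorems. Finally, Chapter 7 of \cite{BCR} gives analytic conditions on the offspring laws for checking Assumptions \ref{A:1} and \ref{A:2}. That is a separate question, which we have not revisited.

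\end{document}
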